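# Optimizing hypergraph-based designs modeling lost sales in systems with limited flexibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expected unmet demand in a network where each product can be made in at most $L$ plants and each plant can make at most $r$ products. For $L=r=2$ and equal capacities, Simchi-Levi and Wei showed that the long chain is the best such network. We determine the asymptotically best networks for all $L,r$ and all i.i.d. demands of finite variance. No finite network, with any division of its capacity, beats the infinite biregular tree with equal capacities, and every locally tree-like sequence attains this value in the limit. For unit capacities and demands of full support, no other regular sequence does. As a consequence, no regular low-density parity-check code beats the Maxwell threshold on the erasure channel. The proof passes to a symmetric cover of the network and then uses convexity.

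## 1 Introduction

We study the minimization of a class of convex functions attached to sparse hypergraphs. Their values are determined by unions of hyperedges, and they measure the sales lost by a production system facing random demand. We minimize over the hypergraph as well as over the variables, and ask which hypergraphs are best.

Fix integers $L,r\ge 2$. A *design* $G$ is a finite bipartite multigraph on $V=P\cup Q$, where $P$ is a set of $n$ *products* and $Q$ is a set of $m$ *plants*, with $mr=nL$. Products have degree at most $L$ and plants have degree at most $r$. The design is *regular* if all these bounds are attained. We call the edges of $G$ *arcs*, and we may view each product as a hyperedge on $Q$. For $S\subseteq P$, let $N(S)\subseteq Q$ be the union of the corresponding hyperedges.

A vector $w\in\mathbb R_+^V$ gives a demand to each product and a capacity to each plant. By the max-flow min-cut theorem, the demand that cannot be served along the arcs is

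$$\Lambda_G(w)=\max_{S\subseteq P}\big(w(S)-w(N(S))\big).\tag{1}$$

Let $D,C$ be nonnegative random variables with $0<\mathbb ED^2<\infty$. Let $\xi=(\xi_v)_{v\in V}$ have independent entries, distributed as $D$ on $P$ and as $C$ on $Q$. For $x\in\mathbb R_+^V$, the expected loss per product is

$$\ell_G(x)=\frac1n\,\mathbb E\,\Lambda_G(x\circ\xi).$$

The vector $x$ divides demand among the products and capacity among the plants. It ranges over

$$\Delta(G)=\{x\in\mathbb R^V_+:\ x(P)=n,\ x(Q)=m\},$$

a product of two simplices whose barycenter is the all-ones vector $\mathbf 1$.

**Question 1.** *How small can $\ell_G(x)$ be, and which large designs achieve the optimum?*

Let $\delta_R(G)$ be the fraction of plants whose ball of radius $R$ contains a cycle, where two parallel arcs count as a cycle. A sequence of regular designs is *locally tree-like* if $\delta_R\to0$ for every $R$. Our main result answers Question 1.

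**Theorem 1.** *There is a constant $\ell^*$, defined on the infinite $(L,r)$-biregular tree by relation (6) below, with the following properties.*

*(i) For every design $G$ and every $x\in\Delta(G)$ we have $\ell_G(x)\ge\ell^*$.*

*(ii) For every regular design $G$ and every integer $T\ge1$ we have*
$$\ell_G(\mathbf 1)\le \ell^*+\sqrt{L\,\mathbb ED^2/T}+L\,\mathbb ED\cdot\delta_{2T}(G).$$

A random regular design has a bounded expected number of cycles of each fixed length. So the minimum loss over designs with $n$ products tends to $\ell^*$, and one sequence of designs is asymptotically optimal for all laws $D,C$ at once.

There is also a converse. Let $\rho_R(G)$ be the fraction of products lying on a cycle of length at most $R$. Since degrees are bounded, a sequence is locally tree-like exactly when $\rho_R\to0$ for every $R$.

**Theorem 2.** *Assume that $C\equiv1$ and that the support of $D$ contains $[0,L]$. For every $R\ge2$ there is $c_R>0$ such that every regular design satisfies*
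$$\ell_G(\mathbf 1)\ge\ell^*+c_R\,\rho_R(G).$$
*Hence, along a sequence of regular designs, $\ell_G(\mathbf 1)\to\ell^*$ if and only if the sequence is locally tree-like.*

Demands in $\{0,1\}$ give a result in coding theory. For $\varepsilon\in(0,1)$, let $u$ be the largest solution in $[0,1]$ of $u=\varepsilon y^{L-1}$, where $y=1-(1-u)^{r-1}$. Set

$$\Psi(\varepsilon)=uy-\frac Lr\Big(1-(1-u)^r-ru(1-u)^{r-1}\Big).$$

**Theorem 3.** *Let $H$ be an $m\times n$ matrix over any field, with $mr=nL$, having at most $L$ nonzero entries per column and at most $r$ per row. Keep each column independently with probability $\varepsilon$. Then the kernel of the resulting matrix has expected dimension at least $n\Psi(\varepsilon)$.*

Theorem 1(i) holds at every size, but we do not identify the exact minimizer for a given finite $n$. Note also that we constrain the degrees and not merely the total number of arcs.

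Our reduction to $x=\mathbf 1$ uses the method of Brosch, Laurent and Steenkamp [2]. They treat polynomials indexed by the edges of a complete hypergraph, prove convexity, and average over the symmetric group to place the minimum at the barycenter. A sparse design usually has no symmetry to average over. We create the symmetry by passing to a cover, after showing that this never increases the expected loss.

Covers have been used before to compare finite graphs with trees, by Ruozzi [17] for log-supermodular partition functions and by Csikvári [7] for counting matchings. In those works the weights are fixed and copied to the cover. Here they are resampled independently, and we control the effect by a rearrangement inequality of Lorentz [15]. The supermodularity behind it is classical [20] and is also central in [19]. The fact that matching values are determined by local structure is known [1, 9, 14]. We include a short quantitative proof for our setting.

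**Example 1.** Take $L=r=3$, $n=m=7$ and $C\equiv1$, and let $D$ be uniform on $\{0,2\}$. In the *3-chain*, product $j$ is joined to plants $j,j+1,j+2$ modulo 7, so there are many 4-cycles. In the Fano plane there are none. Three consecutive products of the chain reach only five plants, whereas three lines of the plane cover at least six points. Evaluating (1) on the 128 demand patterns gives $\ell_G(\mathbf 1)=22/128$ for the chain and $21/128$ for the plane.

**Organization of the paper.** Section 1.1 describes the origin of the problem, Section 1.2 outlines the argument, and Section 1.3 constructs the covers we need. Theorem 1 is proved in Section 2, and Theorems 2 and 3 in Section 3.

**Some notation.** We write $w(S)=\sum_{v\in S}w_v$, $a^+=\max\{a,0\}$, and $x\circ\xi$ for the entrywise product. For a map $\varphi$ between vertex sets, $\varphi^*x$ is the vector with entries $x_{\varphi(v)}$. The girth of a design is the length of its shortest cycle.

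### 1.1 Motivation

Question 1 comes from the theory of process flexibility, initiated by Jordan and Graves [12]. They observed that a few well-placed arcs capture most of the benefit of letting every plant make every product. They recommended the *long chain*, which is a single cycle through all plants and products.

Simchi-Levi and Wei [19] proved that the long chain is optimal among regular designs with $L=r=2$, for unit capacities and exchangeable demands. Désir, Goyal, Wei and Zhang [8] showed that it remains optimal among connected designs with $2n$ arcs, but not among all designs with $2n$ arcs.

For larger degrees, the literature offers performance guarantees. Chains are analyzed in [5, 21], and expanders are proposed in [6]. Chen, Zhang and Zhou [4] found the order of magnitude of the number of arcs needed to come close to full flexibility with high probability. To our knowledge, the asymptotically optimal designs were not known for any degree $L=r\ge3$. Theorems 1 and 2 identify them, and show that the deciding property is the scarcity of short cycles. No expansion hypothesis is needed. Under the assumptions of Theorem 2, the $k$-chain is suboptimal for every $k\ge3$ by an amount that does not vanish as $n$ grows.

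In Theorem 3, $H$ is a parity-check matrix and the kept columns are the erased symbols. Decoding is unique exactly when the kernel is trivial. The number

$$\varepsilon^*=\inf\{\varepsilon:\Psi(\varepsilon)>0\}$$

is the *Maxwell threshold*. For $3\le L<r$, Méasson, Montanari and Urbanke [16] showed that it is the threshold of random regular binary codes under optimal decoding. Spatially coupled codes approach it under iterative decoding [13]. The upper bound in [16] relies on the graph being locally tree-like. Bounds valid for every matrix go back to Gallager [10]; see also [3, 18]. Theorem 3 shows that $\varepsilon^*$ itself is such a bound.

### 1.2 Sketch of proof

The first observation is the symmetrization step of [2], adapted to our function.

**Lemma 1.** *The function $\ell_G$ is convex on $\mathbb R^V_+$. In particular, if $x^1,\dots,x^k$ have average $\mathbf 1$, then $\ell_G(\mathbf 1)\le\frac1k\sum_s\ell_G(x^s)$.*

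*Proof.* By (1), for each value of $\xi$ the map $x\mapsto\Lambda_G(x\circ\xi)$ is a maximum of linear functions. Taking expectations preserves convexity. ∎

Suppose the automorphism group of $G$ is transitive on $P$ and on $Q$. Applying Lemma 1 to the orbit of $x$ then shows that the barycenter is a minimizer.

For a general design we proceed in three steps.

1. We show that the expected loss of a cover is at most that of the design it covers (Lemma 5).
2. We take a cover with a transitive group, where Lemma 1 lets us replace $x$ by $\mathbf 1$, and then further covers of large girth (Lemma 6).
3. We show that all regular designs of large girth have nearly the same loss (Lemma 7).

### 1.3 Preliminaries on covers

A *$k$-fold cover* of $G$ is a design $\widetilde G$ with a map $\varphi$ sending products to products, plants to plants and arcs to arcs. The map preserves incidence and is a bijection from the arcs at $v$ to the arcs at $\varphi(v)$. Each vertex of $G$ has $k$ preimages, which form its *fiber*.

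The next construction is standard in the theory of maps [11].

**Lemma 2.** *Let $G$ be regular with arc set $E$, and let $G_e$ be the component containing $e\in E$. There are a regular design $\widetilde G$ and covering maps $\varphi_e:\widetilde G\to G_e$, for $e\in E$, such that*
$$\frac1{|E|}\sum_{e\in E}\varphi_e^*x=\mathbf 1\qquad\text{for all }x\in\Delta(G).$$

*Proof.* Let $\sigma$ be a permutation of $E$ whose cycles are the sets of arcs at the products. Let $\tau$ be one whose cycles are the sets of arcs at the plants. Their orders are $L$ and $r$. The orbits of the group $\Gamma=\langle\sigma,\tau\rangle$ are the arc sets of the components of $G$.

Define $\widetilde G$ to have arc set $\Gamma$, where the arc $\gamma$ joins the product $\langle\sigma\rangle\gamma$ to the plant $\langle\tau\rangle\gamma$. Right multiplication by $\Gamma$ is a group of automorphisms, transitive on the arcs.

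Put $\varphi_e(\gamma)=\gamma(e)$. This sends the coset $\langle\sigma\rangle\gamma$ bijectively to the $\sigma$-cycle of $\gamma(e)$, and similarly for $\tau$. Every arc of $G_e$ has the same number of preimages. So $\varphi_e$ is a covering map.

Finally, fix $\gamma$. As $e$ runs through $E$, so does $\gamma(e)$. Hence $\varphi_e(\langle\sigma\rangle\gamma)$ equals each product $L$ times, and $\varphi_e(\langle\tau\rangle\gamma)$ equals each plant $r$ times. Since $x$ has mean 1 on $P$ and on $Q$, the identity follows. ∎

A 2-fold cover is obtained by taking two copies of each vertex and lifting each arc either straight or crossed. A cycle with an even number of crossed arcs lifts to two cycles of the same length. A cycle with an odd number lifts to one cycle of twice the length. The following argument is due to Linial; see [7].

**Lemma 3.** *Every regular design has covers of arbitrarily large girth.*

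*Proof.* Suppose $G$ has girth $g$ and contains $M$ cycles of length $g$. A 2-fold cover has girth at least $g$, and its $g$-cycles are exactly the lifts of those $g$-cycles with an even number of crossed arcs. If the arcs are crossed independently with probability $1/2$, the expected number of $g$-cycles is therefore $M$. The cover with no crossed arcs has $2M$ of them, so some cover has fewer than $M$. Repeating this removes all $g$-cycles, and we continue with the new girth. ∎

## 2 Proof of Theorem 1

### 2.1 Comparing a design with its covers

Call $A\subseteq V$ *closed* if $N(A\cap P)\subseteq A$. For $h\in\mathbb R^V$ put

$$F(h)=\max\{h(A):A\text{ closed}\}.$$

If $h=w$ on $P$ and $h=-w$ on $Q$, then $F(h)=\Lambda_G(w)$. The next lemma is the form of Lorentz's inequality that we need.

**Lemma 4.** *Let $h^1,\dots,h^k\in\mathbb R^V$, and let $h^{(1)}\ge\dots\ge h^{(k)}$ be obtained by sorting each coordinate separately. Then $\sum_sF(h^s)\le\sum_sF(h^{(s)})$.*

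*Proof.* Choose closed sets $A_s$ with $F(h^s)=h^s(A_s)$. Let $A^{(s)}$ be the set of vertices lying in at least $s$ of them. It is closed, because every $A_t$ that contains a product also contains its neighbors.

Consider a vertex $v$ lying in exactly $t$ of the sets. It contributes $t$ of the numbers $h^1_v,\dots,h^k_v$ to $\sum_sh^s(A_s)$, and it contributes the $t$ largest of them to $\sum_sh^{(s)}(A^{(s)})$. Thus

$$\sum_sF(h^s)\le\sum_sh^{(s)}(A^{(s)})\le\sum_sF(h^{(s)}).\qquad∎$$

**Lemma 5.** *If $\varphi:\widetilde G\to G$ is a $k$-fold cover, then $\ell_{\widetilde G}(\varphi^*x)\le\ell_G(x)$ for all $x\in\mathbb R^V_+$.*

*Proof.* A feasible flow for $(G,w)$ lifts to a feasible flow for $(\widetilde G,\varphi^*w)$ with $k$ times the value. Hence

$$\Lambda_{\widetilde G}(\varphi^*w)\le k\,\Lambda_G(w).\tag{2}$$

Enumerate $V=\{v_1,\dots,v_{n+m}\}$. For $0\le t\le n+m$ define a random weight vector $W^t$ on $\widetilde G$ as follows. Different fibers are independent, and each entry over $v$ has the law of $x_v\xi_v$. The entries in a fiber over $v_1,\dots,v_t$ are independent, while the entries in any other fiber are all equal.

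By (2), we have $\mathbb E\Lambda_{\widetilde G}(W^0)\le kn\,\ell_G(x)$. By definition, $\mathbb E\Lambda_{\widetilde G}(W^{n+m})=kn\,\ell_{\widetilde G}(\varphi^*x)$. So it suffices to show that

$$\mathbb E\Lambda_{\widetilde G}(W^t)\le\mathbb E\Lambda_{\widetilde G}(W^{t-1})\qquad\text{for each }t\ge1.\tag{3}$$

Condition on the weights outside the fiber of $v_t$, and let $g(z_1,\dots,z_k)$ be the loss as a function of the weights in that fiber. Apply Lemma 4 to the $k$ weight vectors given by the cyclic shifts of $(z_1,\dots,z_k)$. They agree outside the fiber, and sorting makes each of them constant on it. With indices taken modulo $k$, we obtain

$$\sum_{s=1}^kg(z_{s+1},\dots,z_{s+k})\le\sum_{s=1}^kg(z_s,\dots,z_s).\tag{4}$$

Now substitute i.i.d. copies $Z_1,\dots,Z_k$ of $x_{v_t}\xi_{v_t}$ and take expectations. This gives $\mathbb Eg(Z_1,\dots,Z_k)\le\mathbb Eg(Z_1,\dots,Z_1)$, which is (3). ∎

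### 2.2 Reduction to the barycenter

**Lemma 6.** *For every design $G$, every $x\in\Delta(G)$ and every $R$, there is a regular design $G'$ of girth larger than $R$ such that $\ell_{G'}(\mathbf 1)\le\ell_G(x)$.*

*Proof.* Since $mr=nL$, we can add arcs until $G$ is regular. By (1), this does not increase the loss.

Let $\widetilde G$ and $\varphi_e$ be as in Lemma 2. Applying Lemma 1 and then Lemma 5, with $x$ restricted to each component, we get

$$\ell_{\widetilde G}(\mathbf 1)\le\frac1{|E|}\sum_{e\in E}\ell_{\widetilde G}(\varphi_e^*x)\le\frac1{|E|}\sum_{e\in E}\ell_{G_e}(x)=\ell_G(x).$$

The last equality holds because $\Lambda_G$ is additive over components, and each component has the same share of the arcs as of the products.

By Lemma 3, $\widetilde G$ has a cover $G'$ of girth larger than $R$. Lemma 5 gives $\ell_{G'}(\mathbf 1)\le\ell_{\widetilde G}(\mathbf 1)$. ∎

### 2.3 Computing the loss on the tree

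Let $G$ be regular with arc set $E$, and take $w=\xi$. Let $Y$ be the set of vectors $z\in\mathbb R_+^E$ whose entries at each product $j$ sum to $\xi_j$. Write $z(i)$ for the sum of the entries at plant $i$. Then

$$\Lambda_G(\xi)=\min_{z\in Y}f(z),\qquad f(z)=\sum_{i\in Q}(z(i)-\xi_i)^+.$$

Indeed, a maximum flow extends to some $z\in Y$ with $f(z)\le\Lambda_G(\xi)$, by assigning the unmet demand arbitrarily. Conversely, discarding the overflow of any $z\in Y$ leaves a feasible flow that loses $f(z)$.

We run the projected subgradient method for $T$ steps, with step size $\eta=\sqrt{\mathbb ED^2/(LT)}$. Start from the vector $z^0$ that splits each demand equally, and put

$$z^{t+1}=\Pi_Y(z^t-\eta q^t),\qquad \bar z=\frac1T\sum_{t=0}^{T-1}z^t.$$

Here $\Pi_Y$ is the Euclidean projection onto $Y$. The entry $q^t_e$ equals 1 if the plant $i$ of $e$ satisfies $z^t(i)>\xi_i$, and it equals 0 otherwise.

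The projection acts separately at each product. So $\bar z(i)$ is determined by the ball of radius $2T$ around $i$ and the weights in it, and the same procedure makes sense on the infinite $(L,r)$-biregular tree. For a plant $o$ of that tree, set

$$\ell_T=\frac Lr\,\mathbb E\,(\bar z(o)-\xi_o)^+,\qquad \epsilon_T=\sqrt{L\,\mathbb ED^2/T}.$$

**Lemma 7.** *Every regular design satisfies $\ell_G(\mathbf 1)\le\ell_T+L\,\mathbb ED\cdot\delta_{2T}(G)$. If $\delta_{2T}(G)=0$, then also $\ell_G(\mathbf 1)\ge\ell_T-\epsilon_T$.*

*Proof.* Let $z^*$ minimize $f$ on $Y$. The vector $q^t$ is a subgradient of $f$ at $z^t$, and $\|q^t\|^2\le nL$. Since projections are contractions,

$$\|z^{t+1}-z^*\|^2\le\|z^t-z^*\|^2-2\eta\big(f(z^t)-f(z^*)\big)+\eta^2nL.$$

We also have $\|z^0-z^*\|^2\le\sum_{j\in P}\xi_j^2$. Summing over $t$, using the convexity of $f$, and taking expectations gives

$$0\le\frac1n\mathbb Ef(\bar z)-\ell_G(\mathbf 1)\le\frac{\mathbb ED^2}{2\eta T}+\frac{\eta L}2=\epsilon_T.\tag{5}$$

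A plant whose ball of radius $2T$ is a tree contributes exactly $(r/L)\ell_T$ to $\mathbb Ef(\bar z)$. Any other plant contributes at most $r\,\mathbb ED$. As $m/n=L/r$, both claims follow from (5). ∎

We can now finish the proof of Theorem 1. Apply Lemma 7 to a design whose girth is large in terms of two integers $T$ and $T'$. This gives $\ell_T-\epsilon_T\le\ell_{T'}$ for all $T,T'$. Since $\epsilon_T\to0$, the limit

$$\ell^*=\lim_{T\to\infty}\ell_T\tag{6}$$

exists, and it satisfies $\ell_T-\epsilon_T\le\ell^*\le\ell_T$.

By Lemmas 6 and 7, every design $G$ and every $x\in\Delta(G)$ satisfy $\ell_G(x)\ge\ell_T-\epsilon_T$ for all $T$. This proves (i). Part (ii) follows from Lemma 7 and the bound $\ell_T\le\ell^*+\epsilon_T$. ∎

## 3 Investigating the optimal designs

### 3.1 The cost of short cycles

Here we prove Theorem 2. We show that inequality (3) gains a fixed amount whenever a short cycle through the current product is opened up in the cover. Set

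$$\theta=\frac1{2r},\qquad K=RLr,\qquad p=\inf_{a\in[0,L]}\mathbb P\Big(|D-a|<\frac{\theta}{4K}\Big).$$

Since $[0,L]$ is compact and lies in the support of $D$, we have $p>0$.

**Lemma 8.** *Let $\widetilde G$ be a 2-fold cover of a regular design $G$, and take $x=\mathbf 1$. Suppose the product $v_t$ lies on a cycle of length at most $R$ with an odd number of crossed arcs. Then*
$$\mathbb E\Lambda_{\widetilde G}(W^{t-1})-\mathbb E\Lambda_{\widetilde G}(W^t)\ge\tfrac12\theta p^K.$$

*Proof.* With the notation of Lemma 5, the left-hand side equals $\frac12\mathbb E\Theta$, where

$$\Theta=g(Z_1,Z_1)+g(Z_2,Z_2)-g(Z_1,Z_2)-g(Z_2,Z_1).$$

By (4), $\Theta\ge0$. It therefore suffices to show that $\Theta\ge\theta$ with probability at least $p^K$.

The cycle lifts to a single cycle of $\widetilde G$. Let $S$ be the set of products on the lifted cycle, and let $U\supseteq S$ be the set of products adjacent to $N(S)$. Both sets are unions of fibers. We have $|S|\le R$ and $|U|\le K$, and the graph on $S\cup N(S)$ is connected.

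Let $d_S(i)$ be the number of arcs between a plant $i$ and $S$. For $j\in S$ define

$$a_j=\sum_{\text{arcs }(j,i)}\frac1{d_S(i)},$$

and put $a_j=0$ for $j\in U\setminus S$. These numbers are constant on fibers. For $j\in S$ we have $L/r\le a_j\le L-1$, because the two arcs of the cycle at $j$ end at plants with $d_S\ge2$.

By construction, $a(S)=|N(S)|$. If $\emptyset\ne A\subsetneq S$, then by connectivity some plant of $N(A)$ has an arc to $S\setminus A$. Therefore

$$a(A)\le|N(A)|-\frac1r.\tag{7}$$

Let $\alpha$ be the value of $a$ on the fiber of $v_t$. Suppose first that $Z_1=\alpha+\theta$ and $Z_2=\alpha-\theta$, and that all other products of $U$ have demand $a_j$.

The products of $U\setminus S$ then have zero demand, and the products outside $U$ have no neighbor in $N(S)$. So the maximum in (1) splits into a maximum over subsets of $S$ and a term that does not involve the fiber of $v_t$. In each of the four terms of $\Theta$, the demands on $S$ differ from $a$ by $2\theta=1/r$ in total. By (7), proper subsets of $S$ have value at most 0. The set $S$ itself has value $2\theta,-2\theta,0,0$ in the four terms, respectively. Hence $\Theta=2\theta$.

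The loss is 1-Lipschitz in each demand. If $Z_1$, $Z_2$ and the other demands in $U$ are within $\theta/(4K)$ of the values above, each of the four terms changes by at most $\theta/4$, and so $\Theta\ge\theta$. This event constrains at most $K$ independent variables, each to lie near a point of $[0,L]$. Its probability is thus at least $p^K$. ∎

To prove Theorem 2, cross the arcs of $G$ independently with probability $1/2$. For each of the $n\rho_R(G)$ products on a short cycle, fix one such cycle. It has an odd number of crossed arcs with probability $1/2$.

Sum Lemma 8 over these products, use (3) at all other steps, and apply (2). Averaging over the random cover $\widetilde G$ gives

$$2n\,\ell_G(\mathbf 1)-2n\,\mathbb E\,\ell_{\widetilde G}(\mathbf 1)\ge\tfrac14\theta p^K\,n\rho_R(G).$$

By Theorem 1(i), $\ell_{\widetilde G}(\mathbf 1)\ge\ell^*$. The inequality of Theorem 2 follows with $c_R=p^K/(16r)$. Combined with Theorem 1(ii), it gives the stated equivalence. ∎

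### 3.2 The case of demands in $\{0,1\}$

Here we prove Theorem 3. Let $C\equiv1$, and let $D$ be Bernoulli with parameter $\varepsilon$. Let $G$ be the design that joins column $j$ to row $i$ whenever $H_{ij}\ne0$.

A nonzero minor contains a nonzero term in its expansion. So the rank of the kept columns is at most the size of a maximum matching of these columns to rows. The kernel therefore has dimension at least $\Lambda_G(\xi)$, and by Theorem 1(i) its expected dimension is at least $n\ell^*$.

It remains to prove the following bound, which uses the usual analysis of the peeling decoder (see [16]).

**Lemma 9.** *We have $\ell^*\ge\Psi(\varepsilon)$.*

*Proof.* Fix $T$, and take a regular design whose girth is sufficiently large in terms of $T$. For adjacent $j\in P$ and $i\in Q$, define bits by $a^0_{j\to i}=\xi_j$ and

$$b^t_{i\to j}=\max_{j'\sim i,\ j'\ne j}a^t_{j'\to i},\qquad a^{t+1}_{j\to i}=\xi_j\prod_{i'\sim j,\ i'\ne i}b^t_{i'\to j}.$$

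By induction, $a^{t+1}\le a^t$. For $t\le T$, the bits entering a given vertex depend on disjoint subtrees and are therefore independent. The bits $a^t$ and $b^t$ equal 1 with probabilities $u_t$ and $y_t$, where

$$u_0=\varepsilon,\qquad y_t=1-(1-u_t)^{r-1},\qquad u_{t+1}=\varepsilon y_t^{L-1}.$$

This recursion is monotone, so $u_t$ decreases to the largest fixed point $u$.

Let $S$ be the set of products $j$ with $\xi_j=1$ and $b^T_{i\to j}=1$ for all $i\sim j$. Each product lies in $S$ with probability $\varepsilon y_T^L$.

Suppose a plant $i$ is adjacent to some $j\in S$. Then $a^{T+1}_{j\to i}=1$, and hence $a^T_{j\to i}=1$. Since $b^T_{i\to j}=1$, a second bit $a^T_{j'\to i}$ also equals 1. Using the set $S$ in (1), we obtain

$$\ell_G(\mathbf 1)\ge\varepsilon y_T^L-\frac Lr\Big(1-(1-u_T)^r-ru_T(1-u_T)^{r-1}\Big).$$

Let the girth tend to infinity, so that the left-hand side tends to $\ell^*$ by Theorem 1. Then let $T\to\infty$ and use $\varepsilon y^L=uy$. ∎

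### 3.3 Some numerical values

Adding or removing one column changes the dimension of the kernel by at most 1. If $\Psi(\varepsilon)>0$, the bounded differences inequality shows that unique decoding has probability at most $\exp(-2n\Psi(\varepsilon)^2)$. Erasing more symbols only enlarges the kernel. So for every $\varepsilon>\varepsilon^*$, every code as in Theorem 3 fails with probability exponentially close to 1. By [16], the threshold $\varepsilon^*$ cannot be lowered when $3\le L<r$.

For comparison, the counting bound of [18], which also holds for every matrix, is the necessary condition

$$\varepsilon\le\frac Lr\big(1-(1-\varepsilon)^r\big).$$

It corresponds to taking for $S$ in (1) the set of all erased columns.

| $(L,r)$ | Shannon limit | Counting bound | Theorem 3 (sharp) |
|---|---|---|---|
| $(3,6)$ | 0.5 | 0.4913 | 0.4882 |
| $(4,8)$ | 0.5 | 0.4980 | 0.4977 |
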